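\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wZ}{\widetilde{Z}}
\newcommand{\fin}{\hfill$\blacksquare$}
\begin{document}

\begin{center}
{\LARGE\bf A global view of penalisations for\\[4pt] recurrent L\'evy processes and diffusions}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large Preface}\end{center}

{\bf 1)} To penalise Wiener measure $W$ by a positive adapted process $(F_t)$, called the weight, is to let $t\to\infty$ in the probability $F_t\cdot W/W(F_t)$. Najnudel, Roynette and Yor [NRY] constructed a $\sigma$-finite measure $\bW$ which describes the limit for a whole class $\cC$ of weights. These are the decreasing weights which vary only while the path lies in some bounded interval, and which satisfy $\bW(F_\infty)<\infty$. Their general penalisation theorem ([NRY], Theorems 1.2.14 and 1.2.15) says that, for $F\in\cC$ and every bounded $\cF_s$-measurable $\Gamma$,
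\[
\sqrt{\frac{\pi t}{2}}\;W(\Gamma F_t)\underset{t\to\infty}{\longrightarrow}\bW(\Gamma F_\infty). \tag{0.1}
\]
We prove that this theorem holds for \emph{every recurrent L\'evy process}, and we determine exactly the reflected diffusions for which it holds.

{\bf 2)} As far as we know, the extensions of (0.1) to the whole class $\cC$ all assume regular variation.

$\bullet$ For diffusions, Najnudel and Nikeghbali [NN] assume that the density of the speed measure behaves like a power. Profeta [Pr] assumes that the tail $N(t)$ of the excursion lifetime is regularly varying, with index in $]-1,0[$. Salminen and Vallois [SV] need only subexponentiality, but their weights are compactly supported functions of the local time.

$\bullet$ For symmetric stable processes of index $\alpha>1$, Yano, Yano and Yor [YYY] treat local time and Feynman--Kac weights. For more general real L\'evy processes with local times, Pant\'{\i} [Pa], Takeda and Yano [TY] and Iba [I] replace $t$ by a random clock. Iba recovers deterministic time under regular variation ([I], Appendix B). Takeda [T] records the deterministic time limit as an open problem, already for the conditioning to avoid zero.

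$\bullet$ In discrete time, ratio theorems for the probability that an arbitrary recurrent random walk avoids a bounded set are due to Kesten and Spitzer [KS], Ornstein [O], and Port and Stone [PS1]. These results, and the potential theory of recurrent L\'evy processes [PS2], are the models for our Theorem 1.2.1.

{\bf 3)} \underline{Chapter 1} deals with an arbitrary recurrent L\'evy process. We assume no symmetry, moment, density or regular variation, and points may be polar. We construct a function $\rho$ and $\sigma$-finite measures $\bP_x$ such that
\[
\frac{\E_x[\Gamma F_t]}{\rho(t)}\underset{t\to\infty}{\longrightarrow}\bP_x(\Gamma F_\infty)
\]
for a class of weights which contains $\cC$. This is Theorem 1.3.2. It also shows:

$\bullet$ that monotonicity may be replaced by domination by a decreasing weight;

$\bullet$ that for symmetric processes, and for real processes with finite variance, the weight may vary everywhere. This enlarges the class of [NRY] for Brownian motion itself.

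Corollary 1.4.1 solves the problem recorded in [T]. Examples in 1.4.3 show that the hypotheses of Theorem 1.3.2 cannot simply be deleted. Weights with no suitable decreasing majorant, such as an arbitrary integrable function of the local time, are not covered.

{\bf 4)} \underline{Chapter 2} deals with the reflected diffusions of Chapter 3 of [NRY]. We show that the general penalisation theorem holds \emph{if and only if} $\int_0^tN(u)\,du=O(tN(t))$. This is Theorem 2.2.1.

{\bf 5)} The main new tool is Lemma 1.1.1, an estimate valid for all recurrent L\'evy processes, which takes the place of regular variation. Its proof uses Pruitt's separation of drift and fluctuations at a given scale [Pru]. Lemma 1.1.2 is the last exit argument of Dvoretzky and Erd\H{o}s [DE]. Lemma 1.1.3 is akin to tail estimates for randomly stopped sums [GM]. The construction of $\bP_x$ from one Feynman--Kac penalisation is taken from [NRY]; see also [Y].

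\bigskip
{\Large\bf Chapter 1. The general penalisation theorem for every recurrent L\'evy process}

{\large\bf 1.0 Introduction.}

{\bf 1.0.1} Let $X$ be a recurrent L\'evy process in $\R^d$, not identically zero, with Gaussian covariance $\Sigma$, L\'evy measure $\nu$ and characteristic exponent $\Psi$. Let $G$ be the smallest closed subgroup which contains its increments. Passing to a subspace, we assume that $G$ spans $\R^d$. We write $dx$ for the Haar measure of $G$, normalised so that large balls have asymptotically their Lebesgue volume.

We work on the space $\Omega$ of c\`adl\`ag paths in $G$, with its right-continuous natural filtration $(\cF_t)$. The laws of $X$ are $(\PP_x)_{x\in G}$ and its semigroup is $(P_t)$. Recurrence is used in the following form ([Sa], Section 35; [PS2]): for $x\in G$ and every non-empty open $O\subset G$,
\[
\int_0^\infty 1_O(X_u)\,du=\infty\qquad \PP_x\text{-a.s.} \tag{1.0.1}
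\]

{\bf 1.0.2} \underline{Notation.} Constants $c,C$ may depend on the process and may change from line to line. We put $B_r=\{x\in G:|x|<r\}$ and
\[
\Lambda_r[a,b]=\{X_u\in B_r\text{ for some }u\in[a,b]\},\qquad
U(t)=\sup_{y\in G}\E_y\int_0^t1_{B_1}(X_u)\,du .
\]
The function $U$ is increasing, continuous, subadditive and unbounded. Covering one ball by translates of a smaller one, and using the strong Markov property, we get
\[
c_rU(t)\le \E_0\int_0^t1_{B_r}(X_u)\,du\le \sup_y\E_y\int_0^t1_{B_r}(X_u)\,du\le C_rU(t). \tag{1.0.2}
\]

{\bf 1.0.3} Section 1.1 contains the estimates. In Section 1.2 we treat one Feynman--Kac weight. In Section 1.3 we deduce the general theorem, and Section 1.4 gives examples.

{\large\bf 1.1 Visits to a ball at large times.}

{\bf 1.1.1} \underline{Some classical inequalities.} For $\lambda>0$ let
\[
k(\lambda)=\frac{\operatorname{tr}\Sigma}{\lambda^2}+\int\Big(1\wedge\frac{|y|^2}{\lambda^2}\Big)\nu(dy).
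\]
A non-zero pure drift is transient, so $k>0$. The function $k$ is continuous and decreases to $0$, and $\lambda^2k(\lambda)$ increases. Le Cam's concentration inequality for infinitely divisible laws ([LC], [Es]), applied to a suitable coordinate, gives
\[
\sup_y\PP_y(|X_t|\le\lambda)\le C_*\,\big(t\,k(\lambda)\big)^{-1/2}. \tag{1.1.1}
\]
Let $b=b(\lambda)$ be the mean increment per unit time once the jumps larger than $\lambda$ are removed. Bounding the probability of such a jump, and applying Kolmogorov's inequality to the rest, we get
\[
\PP_0\Big(\sup_{u\le t}|X_u-ub|\ge\lambda\Big)\le t\,k(\lambda). \tag{1.1.2}
\]
Finally, Esseen's inequality [Es] bounds $\sup_y\PP_y(X_t\in B_1)$ by $C_a\int_{|\xi|\le a}e^{-t\operatorname{Re}\Psi(\xi)}d\xi$, for each $a>0$. No projection of $X$ on a line is deterministic, so $\operatorname{Re}\Psi(\xi)\ge c|\xi|^2$ near $0$. If $d=1$ and the variance is infinite, then $\operatorname{Re}\Psi(\xi)/\xi^2\to\infty$ as $\xi\to0$. Hence
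\[
U(t)=O(\sqrt t),\quad\text{and}\quad U(t)=o(\sqrt t)\ \text{ unless $d=1$ and }\E_0X_1^2<\infty. \tag{1.1.3}
\]

{\bf 1.1.2} \underline{A ball is rarely visited in a short time window.} A window counts as short when it is short on the scale of $U$.

{\bf Lemma 1.1.1.} {\it For all $r>0$ and $\eps\in\,]0,1]$ there is $\delta>0$ with the following property. If $w\ge1$ and $U(w)\le\delta U(t)$, then $w\le t/2$ and}
\[
\sup_y\PP_y(\Lambda_r[t-w,t])\le\eps .
\]

{\bf Proof of Lemma 1.1.1.} Fix $M\ge1$ with $4C_*M^{-1/2}\le\eps/2$, and put $s=t-w$. By subadditivity, $t/w\ge1/\delta-1$. So for $\delta$ small we have $w\le t/2$ and $Mw/s\le\eps/2$, and there is $\lambda\ge\max(r,2)$ with $s\,k(\lambda)=M$. Let $b=b(\lambda)$.

{\it i)} \underline{Suppose that $|b|w\le2\lambda$.} By (1.1.2), outside an event of probability $\eps/2$ we have $|X_{s+u}-X_s-ub|<\lambda$ for all $u\le w$. A visit to $B_r$ during $[s,t]$ then forces $|X_s|\le4\lambda$. Since $k(4\lambda)\ge k(\lambda)/16$, this has probability at most $\eps/2$ by (1.1.1). The bound follows.

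{\it ii)} \underline{Suppose that $|b|w>2\lambda$.} Put $s'=s/(2M)\ge w$. By (1.1.2), the process started in $\overline B_1$ satisfies, with probability at least $1/2$,
\[
|X_u|\ge|b|u-\lambda-1>1\qquad\text{for all }u\in[w,s'].
\]
The supremum which defines $U$ may be restricted to $\overline B_1$. So the strong Markov property gives $U(s')\le U(w)+\frac12U(s')$. Therefore $U(t)\le(1+4M)U(s')\le(2+8M)U(w)$. This case does not occur when $\delta<1/(2+8M)$. \fin

{\bf 1.1.3} \underline{Survival under a decreasing weight.}

{\bf Lemma 1.1.2.} {\it For $r,R>0$ and $t\ge1$, we have $\ \sup_{y\in\overline B_R}\PP_y(\Lambda_r[1,t]^c)\le C_{r,R}/U(t)$.}

{\bf Proof of Lemma 1.1.2.} Let $1\le T\le t$. Consider the times $u\le t$ such that $X_u\in B_{r/4}$ and $X$ avoids $B_{r/4}$ during $[u+T,u+t]$. They form a set of diameter at most $T$. Taking the expectation of its Lebesgue measure, we get
\[
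\PP_0(\Lambda_{r/2}[T,t]^c)\cdot\E_0\int_0^t1_{B_{r/4}}(X_u)\,du\le T. \tag{1.1.4}
\]
Cover $\overline B_R$ by finitely many balls $D_i=z_i+B_{r/4}$. By (1.0.1), there are times $T_i$ with $p_i=\PP_0(X_{T_i}\in D_i)>0$. Two points of $D_i$ are less than $r/2$ apart. Hence, for $y\in D_i$,
\[
p_i\,\PP_y(\Lambda_r[1,t]^c)\le\PP_0(\Lambda_{r/2}[T_i+1,T_i+t]^c).
\]
We conclude by (1.1.4) and (1.0.2). \fin

{\bf Lemma 1.1.3.} {\it Let $r>0$, $x\in\overline B_r$, and let $O\subset G$ be open and non-empty. Let $H$ be a decreasing adapted process with values in $[0,1]$, such that
\[
J:=\E_x\int_0^\infty H_u1_O(X_u)\,du<\infty .
\]
For integers $j\ge0$, put $\tau_j=\inf\{u\ge j:X_u\in B_r\}$ and $a_j=\E_x[H_j;\tau_j\le j+1]$. Then, with $C$ independent of $H$ and $x$:

{\bf 1)} $\sum_ja_j\le C(1+J)$.

{\bf 2)} $U(t)\,\E_x[H_t]\le C(1+J)$ for all $t$.

{\bf 3)} $\displaystyle\lim_{n\to\infty}\limsup_{t\to\infty}\,U(t)\,\E_x\big[H_t;\Lambda_r[n,t]\big]=0$.}

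Since $r$ may be enlarged, point 3) holds for every $x$ and every $r$.

{\bf Proof of Lemma 1.1.3.}

{\it i)} \underline{We prove point 1).} By (1.0.1), lower semicontinuity and compactness, there is $T$ such that $\E_y\int_0^T1_O(X_u)du\ge1$ for all $y\in\overline B_r$. Put $H_u=1$ for $u<0$. The strong Markov property at $\tau_j$ gives
\[
a_j\le\E_x\int_j^{j+T+1}H_{u-T-1}\,1_O(X_u)\,du .
\]
Since $\int_0^\infty(H_{u-T-1}-H_u)\,du\le T+1$, we obtain $\sum a_j\le(T+2)(J+T+1)$.

{\it ii)} \underline{We decompose according to the last visit.} Let $2\le w\le t/2$. On $\Lambda_r[n,t]\setminus\Lambda_r[t-w,t]$, let $j$ be the largest integer such that $X$ visits $B_r$ during $[j,t]$. Then $n\le j\le t-w$ and $\tau_j\le j+1$, and there is no visit during $[\tau_j+1,\tau_j+w-1]$. We bound $H_t$ by $H_j$ and apply Lemma 1.1.2 at time $\tau_j$. On $\Lambda_r[t-w,t]$ we bound $H_t$ by $H_{t/2}$ and use the Markov property at $t/2$. Thus
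\[
\E_x\big[H_t;\Lambda_r[n,t]\big]\le\frac{C}{U(w)}\sum_{j\ge n}a_j+\E_x[H_{t/2}]\,\sup_y\PP_y\big(\Lambda_r[t/2-w,t/2]\big).
\]
Given $\eps$, take $\delta$ from Lemma 1.1.1 and choose $w$ with $U(w)=\delta U(t/2)$. This choice is admissible for $t\ge t_0(\eps)$. Put $\chi(t)=U(t)\E_x[H_t]$. As $U(t)\le2U(t/2)$, we get
\[
U(t)\,\E_x\big[H_t;\Lambda_r[n,t]\big]\le\frac{2C}{\delta}\sum_{j\ge n}a_j+2\eps\,\chi(t/2). \tag{1.1.5}
\]

{\it iii)} \underline{We prove points 2) and 3).} Take $n=0$ and $\eps=1/4$, and bound $\PP_x(\Lambda_r[0,t]^c)$ by Lemma 1.1.2. We get $\chi(t)\le C(1+J)+\frac12\chi(t/2)$ for $t\ge t_0$. Since $\chi\le U(t_0)$ on $[0,t_0]$, point 2) follows by iteration. Point 3) follows by letting $t\to\infty$, $n\to\infty$ and $\eps\to0$ in (1.1.5). \fin

{\large\bf 1.2 One Feynman--Kac penalisation.}

We fix once and for all
\[
V(x)=(1-|x|)^+,\quad K_t=\exp\Big(-\int_0^tV(X_u)\,du\Big),\quad Z_t(x)=\E_x[K_t],\quad \rho(t)=\int_GV(x)Z_t(x)\,dx .
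\]

{\bf Theorem 1.2.1.} {\it

{\bf 1)} We have $c\le\rho(t)U(t)\le C$ for $t\ge1$, and $\rho(t+s)/\rho(t)\to1$ for each $s$.

{\bf 2)} As $t\to\infty$, $Z_t/\rho(t)$ converges locally uniformly to a continuous function $\varphi>0$. It has bounded increments: for every $r$,
\[
\sup_{y\in G,\ |z|\le r}|\varphi(y+z)-\varphi(y)|<\infty. \tag{1.2.1}
\]

{\bf 3)} Put $f=V\varphi$. For all $s$ and $x$,
\[
P_s\varphi=\varphi+\int_0^sP_uf\,du,\qquad \E_x[K_s\varphi(X_s)]=\varphi(x), \tag{1.2.2}
\]
and $Z_{t-s}(X_s)/\rho(t)\to\varphi(X_s)$ in $L^1(\PP_x)$.

{\bf 4)} If $d=1$ and $\sigma^2=\E_0X_1^2<\infty$, then $\rho(t)\sim\sigma\sqrt{2/(\pi t)}$, and $\varphi(z)\sim|z|/\sigma^2$ as $|z|\to\infty$.}

{\bf Proof of Theorem 1.2.1.} We denote by $K^z$ the weight built from $V(\cdot+z)$ in place of $V$, so that $\E_x[K^z_t]=Z_t(x+z)$. Differentiating $K_t/K_u$ in $u$ gives, for $s\le t$,
\[
P_sZ_{t-s}=Z_t+\int_0^sP_u(VZ_{t-u})\,du. \tag{1.2.3}
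\]

{\it i)} \underline{The family $(U(t)Z_t)_{t\ge1}$ is relatively compact.} Since $\int_0^\infty K_uV(X_u)du\le1$, Lemma 1.1.3 applies to $H=K$, with $O=B_{1/2}$ and $J\le2$. It applies likewise to $K^z$. By its point 2), $Z_t\le C_r/U(t)$ on $B_r$. By its point 1) and the strong Markov property, $\E_y\int_0^\infty K_u1_{B_3}(X_u)du$ is bounded on $G$. Cutting the next integral at $t/2$, we deduce for $x\in B_r$ that
\[
\E_x\Big[K_t\int_0^t1_{B_3}(X_u)\,du\Big]\le C\sup_{B_3}Z_{t/2}+C\,Z_{t/2}(x)\le\frac{C_r}{U(t)} .
\]
For $|z|\le1$ we have $|K_t^z-K_t|\le|z|\,(K_t+K_t^z)\int_0^t1_{B_2}(X_u)du$. So the functions $U(t)Z_t$ are bounded and Lipschitz on each ball, uniformly in $t$. Ascoli's theorem gives compactness for locally uniform convergence.

{\it ii)} \underline{We prove point 1).} Take $\delta$ from Lemma 1.1.1 with $r=1$ and $\eps=1/2$. Given a large $w$, choose $t$ with $U(w)=\delta U(t)$, and apply (1.2.3) at the origin with $s=t-w$. The left side equals $\E_0[K_t/K_{t-w}]\ge1/2$. The right side is at most $Z_t(0)+U(t)\sup_{B_1}Z_w$. Hence $U(w)\sup_{B_1}Z_w\ge\delta/4$ for large $w$.

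So no limit point $\phi$ of $U(t)Z_t$ vanishes identically. Since $Z_t\ge Z_{t+s}\ge e^{-s}P_sZ_t$, Fatou's lemma gives $\phi\ge e^{-s}P_s\phi$ for all $s$. By (1.0.1), $\phi>0$ everywhere. Thus $\rho(t)U(t)$ is bounded above and below. Next, for fixed $s$, Lemma 1.1.1 gives
\[
0\le Z_t(x)-Z_{t+s}(x)\le Z_{t/2}(x)\sup_y\PP_y\big(\Lambda_1[t/2,t/2+s]\big)=o(\rho(t)), \tag{1.2.4}
\]
locally uniformly in $x$. This proves point 1). We also retain that $Z_t\le C_r\rho(t)$ on $B_r$ for all $t\ge0$.

{\it iii)} \underline{We bound the increments.} Let $|z|\le r$, and let $\tau$ be the entrance time in $B_{r+1}$. The weights $K_t$ and $K_t^z$ agree off $\Lambda_{r+1}[0,t]$. The strong Markov property gives two bounds, valid for all $y\in G$ and $n\le t$:
\begin{align*}
|Z_t(y+z)-Z_t(y)|&\le C_r\,\E_y[\rho(t-\tau);\tau\le t], \tag{1.2.5}\\
|Z_t(y+z)-Z_t(y)|&\le C_r\,\rho(t-n)+\Delta_{n,t}(y),
\end{align*}
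where $\Delta_{n,t}(y)=\E_y\big[K_t+K_t^z;\Lambda_{r+1}[n,t]\big]$. We have $P_s\Delta_{n,t}\le e^s\Delta_{n+s,t+s}$. Put $D_t(y)=(Z_t(y+z)-Z_t(y))/\rho(t)$. Point 3) of Lemma 1.1.3 then gives
\[
P_s\big((|D_t|-2C_r)^+\big)(x)\underset{t\to\infty}{\longrightarrow}0\qquad(s\ge0,\ x\in G). \tag{1.2.6}
\]
With $s=0$, we see that every limit point of $Z_t/\rho(t)$ satisfies (1.2.1).

{\it iv)} \underline{Every limit point satisfies (1.2.2).} Suppose that $Z_{t_n}/\rho(t_n)\to\varphi$, and put $f=V\varphi$. Then $\int f=1$. By (1.2.3) and (1.2.4),
\[
\frac{P_sZ_{t_n}}{\rho(t_n)}\longrightarrow\varphi+\int_0^sP_uf\,du=:P_s\varphi+\kappa_s ,
\]
and $\kappa_s\ge0$ by Fatou's lemma. We must show that $\kappa_s=0$.

By (1.2.6), $P_sD_{t_n}(x)$ tends to $P_s\varphi(x+z)-P_s\varphi(x)$. This says that $\kappa_s(x+z)=\kappa_s(x)$, so $\kappa_s$ is a constant. Applying $P_{s'}$ to its definition gives $\kappa_{s+s'}=\kappa_s+\kappa_{s'}$. Hence, by (1.1.3),
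\[
m\kappa_s=\kappa_{ms}\le\varphi(0)+C\,U(ms)=o(m)\qquad(m\to\infty).
\]
So $\kappa_s=0$, which is the first identity. By Scheff\'e's lemma, $Z_{t_n}(X_s)/\rho(t_n)\to\varphi(X_s)$ in $L^1(\PP_x)$. The second identity now follows from $Z_{t+s}(x)=\E_x[K_sZ_t(X_s)]$.

{\it v)} \underline{We compare two limit points $\varphi_1$ and $\varphi_2$.} Put $f_i=V\varphi_i$ and
\[
\eta=f_2*\varphi_1-f_1*\varphi_2 .
\]
Each $f_i$ is a compactly supported probability density. So by (1.2.1), $\eta-(\varphi_1-\varphi_2)$ is bounded, and $\eta$ has bounded increments. Since $P_s$ commutes with convolution, (1.2.2) gives
\[
P_s\eta-\eta=\int_0^sP_u(f_2*f_1-f_1*f_2)\,du=0 .
\]
A bounded continuous invariant function is constant, by martingale convergence and (1.0.1). Thus each $\eta(\cdot+z)-\eta$ is constant. It follows that $\eta-\eta(0)$ is continuous and additive, hence the restriction to $G$ of a linear form $\ell$. We have shown that
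\[
\varphi_1-\varphi_2=\ell+O(1). \tag{1.2.7}
\]
If $\ell=0$, then $(\varphi_1-\varphi_2)(x)=\E_x[K_s(\varphi_1-\varphi_2)(X_s)]\to0$ as $s\to\infty$, so $\varphi_1=\varphi_2$.

If $\ell\ne0$, then (1.1.1), applied to the L\'evy process $\ell(X)$, gives $\E_0|\ell(X_t)|\ge c\sqrt t$ for large $t$. On the other hand $|\ell|\le\varphi_1+\varphi_2+C$, so (1.2.2) gives $\E_0|\ell(X_t)|\le C(1+U(t))$. By (1.1.3), this is impossible unless $d=1$ and $\sigma^2<\infty$. Outside this case the theorem is proved.

{\it vi)} \underline{The case $d=1$, $\sigma^2<\infty$.} By recurrence $\E_0X_1=0$. Put
\[
\wZ_q=q\int_0^\infty e^{-qt}Z_t\,dt,\qquad m_q=q\int_0^\infty e^{-qt}\rho(t)\,dt=\int V\wZ_q .
\]
Taking $s=t$ in (1.2.3), and then Laplace transforms, we get (for any recurrent $X$)
\[
1-\wZ_q=\int_0^\infty e^{-qt}P_t(V\wZ_q)\,dt. \tag{1.2.8}
\]
By (1.2.5), $|\wZ_q(y+z)-\wZ_q(y)|\le C_rm_q$ for all $y$ and all $|z|\le r$.

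Consider the functions $\psi(x)=ax+O(1)$ which satisfy $\E_x[K_s\psi(X_s)]=\psi(x)$. Such a function vanishes if $a=0$, so they form a space of dimension at most one. By (1.2.7), the limit points of $Z_t/\rho(t)$ therefore lie in a compact segment $S$ of a line directed by this space. Now $\wZ_q/m_q$ is an average of the $Z_t/\rho(t)$, under probabilities which escape to infinity as $q\to0$, because $\int\rho=\infty$. So $\wZ_q/m_q$ is also relatively compact as $q\to0$, with limit points in $S$.

Put $e_t(x)=\E_0|x-X_t|$ and $\beta=e_1-e_0$. Then $\beta\ge0$. Also $\int\beta=\sigma^2$, since $\int_G(|x-a|-|x|+a\operatorname{sgn}x)\,dx=a^2$ for $a\in G$. We have $\E_0\beta(x-X_t)=e_{t+1}(x)-e_t(x)$, so (1.2.8) gives
\[
\int\beta(y)\big(1-\wZ_q(y+z)\big)dy=\int V(x)\wZ_q(x)\,\Theta_q(x-z)\,dx, \tag{1.2.9}
\]
where
\[
\Theta_q=(e^q-1)\int_1^\infty e^{-qt}e_t\,dt-\int_0^1e^{-qt}e_t\,dt .
\]
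By the central limit theorem, $e_t(x)\sim\sigma\sqrt{2t/\pi}$ and $e_t(x)-e_t(x-z)\to0$, locally uniformly in $x$.

The first fact gives $\Theta_q\sim\sigma/\sqrt{2q}$. Taking $z=0$ in (1.2.9), we find $m_q\sim\sigma\sqrt{2q}$.

The second fact gives $\Theta_q(x)-\Theta_q(x-z)\to\int_0^1(e_t(x-z)-e_t(x))\,dt$. This limit is $|z|+O(1)$, uniformly in $z$ and in $x\in B_1$. Subtract (1.2.9) from its value at $z=0$ and divide by $m_q$. By dominated convergence, every limit point $\phi$ of $\wZ_q/m_q$ satisfies
\[
\int\beta(y)\big(\phi(y+z)-\phi(y)\big)dy=|z|+O(1)\qquad(z\in G). \tag{1.2.10}
\]
If two such limit points differ by $ax+O(1)$, then $a\sigma^2z$ is bounded in $z$. So $a=0$, and they coincide. Hence $\wZ_q/m_q$ converges to some $\varphi\in S$.

The functions $Z_t(x)$ and $\rho(t)$ decrease in $t$. The Tauberian theorem ([Fe], XIII.5) gives $\rho(t)\sim\sigma\sqrt{2/(\pi t)}$ and $Z_t(x)\sim\varphi(x)\rho(t)$. So $\varphi$ is the only limit point of $Z_t/\rho(t)$. Finally, (1.2.1) gives $|\varphi(y+z)-\varphi(y)-\varphi(z)|\le C(1+|y|\wedge|z|)$. Inserting this in (1.2.10), we get $\sigma^2\varphi(z)\sim|z|$. \fin

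{\large\bf 1.3 The measures $\bP_x$ and the general theorem.}

{\bf 1.3.1} \underline{Definition of $\bP_x$.} By (1.2.2), $K_t\varphi(X_t)$ is a martingale. Consistent families of finite measures extend on the uncompleted path space ([NN], Section 1). So there is a finite measure $Q_x$ on $\Omega$ with
\[
Q_x=K_t\varphi(X_t)\cdot\PP_x\quad\text{on }\cF_t,\text{ for every }t .
\]
Use the notation of Lemma 1.1.3 with $H=K$. Optional stopping gives $Q_x(\tau_j\le j+1)\le a_j\sup_{\overline B_r}\varphi$, which is summable in $j$. Hence $|X_t|\to\infty$ and $K_\infty>0$, $Q_x$-a.e. We may therefore define the $\sigma$-finite measure
\[
\bP_x=K_\infty^{-1}\cdot Q_x. \tag{1.3.1}
\]
It does not charge the $\PP_x$-null sets of any $\cF_t$. With $\theta_s$ the shift, the Markov property gives, for $\Phi\ge0$ and for $\Gamma\ge0$ measurable with respect to $\cF_s$,
\[
\bP_x(\Gamma\cdot\Phi\circ\theta_s)=\E_x\big[\Gamma\,\bP_{X_s}(\Phi)\big]. \tag{1.3.2}
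\]

{\bf 1.3.2} \underline{The weights.} From now on a \emph{weight} is any bounded adapted process. Fix $x\in G$.

{\bf Definition 1.3.1.}

{\it i)} A weight $F$ is \emph{localised} if there is $r$ such that, for all $s\le t$, we have $F_t=F_s$ $\PP_x$-a.s.\ outside $\Lambda_r[s,t]$. Then $F_\infty=\lim_nF_n$ exists $\bP_x$-a.e.

{\it ii)} It is \emph{dominated} if $|F_t|\le H_t$, where $H$ is a decreasing weight such that $\E_x\int_0^\infty H_u1_O(X_u)\,du<\infty$ for some non-empty open $O\subset G$.

{\it iii)} It belongs to the \emph{class $\cC$} if it is positive, decreasing and localised, and $\bP_x(F_\infty)<\infty$.

{\it iv)} The process $X$ is \emph{balanced} if $\varphi(-z)\le C(1+\varphi(z))$ on $G$.

Every symmetric process is balanced, since $\varphi$ is then even. So is every real process with finite variance, by point 4) of Theorem 1.2.1.

{\bf Theorem 1.3.2.} {\it (General penalisation theorem.) Let $X$ be any recurrent L\'evy process, not identically zero, and let $x\in G$.

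{\bf 1)} Let $F$ be a dominated weight. Suppose that

\quad a) $F$ is localised, or

\quad b) $X$ is balanced and $F_t$ converges $\bP_x$-a.e.\ to a limit $F_\infty$.

Then $F_\infty\in L^1(\bP_x)$. For every $s$, uniformly over the $\cF_s$-measurable $\Gamma$ with $|\Gamma|\le1$,
\[
\frac{\E_x[\Gamma F_t]}{\rho(t)}\underset{t\to\infty}{\longrightarrow}\bP_x(\Gamma F_\infty). \tag{1.3.3}
\]
If moreover $F\ge0$ and $\bP_x(F_\infty)>0$, then in total variation on each $\cF_s$,
\[
\frac{F_t}{\E_x[F_t]}\cdot\PP_x\underset{t\to\infty}{\longrightarrow}\frac{F_\infty}{\bP_x(F_\infty)}\cdot\bP_x .
\]

{\bf 2)} The measure $\bP_x$ is the image of $\bP_0$ under translation by $x$.

{\bf 3)} Every weight of the class $\cC$ is dominated. Hence point 1) applies to the whole class $\cC$.}

In particular, (1.3.3) shows that another choice of $V$ could only change $\bP_x$ by a constant factor.

{\bf Proof of Theorem 1.3.2.} We may assume that $H\le1$. Fix an integer $m$ and put
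\[
Y_t=F_tK_t^{-1}1_{\{K_t\ge e^{-m}\}} .
\]
Then $|Y_t|\le e^m$. Under $Q_x$, $K_t$ is eventually constant. So $Y_n$ converges $Q_x$-a.e.\ to $Y_\infty=F_\infty K_\infty^{-1}1_{\{K_\infty\ge e^{-m}\}}$. We first prove that
\[
\lim_{n\to\infty}\limsup_{t\to\infty}\frac{\E_x\big[K_t|Y_t-Y_n|\big]}{\rho(t)}=0. \tag{1.3.4}
\]

{\it i)} \underline{We prove (1.3.4) in case a).} For some $r\ge1$ we have $Y_t=Y_n$ outside $\Lambda_r[n,t]$. It suffices to apply point 3) of Lemma 1.1.3 to $K$.

{\it ii)} \underline{We prove (1.3.4) in case b).} Let $z\in G$, and let $\tau$ be the entrance time in $B_1$. The function $D(y)=\varphi(y)-\varphi(y-z)$ is bounded. By (1.2.2),
\[
D(X_t)-\int_0^t\big(f(X_u)-f(X_u-z)\big)du
\]
is a martingale. Since $f(X_u)=0$ for $u<\tau$, stopping at $\tau$ gives
\[
\E_z\int_0^\tau f(X_u-z)\,du=D(z)-\E_zD(X_\tau)\le\varphi(z)+\varphi(-z)+C ,
\]
with $C$ independent of $z$, by (1.2.1). We have $f\ge c$ on $B_{1/2}$. Apply point 2) of Lemma 1.1.3 to the process $X-z$ and the weight $1_{\{\tau\ge t\}}$. Since $X$ is balanced, we get
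\[
\PP_z(\tau\ge w)\le C_0\,\frac{1+\varphi(z)}{U(w)}\qquad(z\in G,\ w>0).
\]
Given $\eps$, take $\delta$ from Lemma 1.1.1 with $r=1$. For $t$ large, choose $w$ with $U(w)=\delta U(t/2)$, and put $\lambda_t=U(w)/(2C_0)-1$. Then $\lambda_t\ge c_\eps/\rho(t)$. On $\{\varphi(X_t)\le\lambda_t\}$, the event $\Lambda_1[t,t+w]$ has conditional probability at least $1/2$ given $\cF_t$. Hence
\[
\E_x[K_t;\varphi(X_t)\le\lambda_t]\le2\,\E_x\big[K_{t/2};\Lambda_1[t,t+w]\big]\le2\eps Z_{t/2}(x)\le C\eps\rho(t).
\]
On the complementary event, $1/\rho(t)\le\varphi(X_t)/c_\eps$. Therefore
\[
\frac{\E_x\big[K_t|Y_t-Y_n|\big]}{\rho(t)}\le2Ce^m\eps+\frac1{c_\eps}\,Q_x\big(|Y_t-Y_n|\big).
\]
The last term tends to $0$ as $t$ and $n$ tend to infinity. This proves (1.3.4).

{\it iii)} \underline{We prove point 1).} For $s\le n\le t$, the Markov property at time $n$ gives
\begin{align*}
\Big|\frac{\E_x[\Gamma K_tY_t]}{\rho(t)}-Q_x(\Gamma Y_\infty)\Big|\le{}&\frac{\E_x\big[K_t|Y_t-Y_n|\big]}{\rho(t)}+e^m\,\E_x\Big|\frac{Z_{t-n}(X_n)}{\rho(t)}-\varphi(X_n)\Big|\\
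&+Q_x\big(|Y_n-Y_\infty|\big).
\end{align*}
Let $t\to\infty$ and then $n\to\infty$. By (1.3.4) and Theorem 1.2.1 we obtain, uniformly in $\Gamma$,
\[
\frac{\E_x[\Gamma F_t;K_t\ge e^{-m}]}{\rho(t)}\longrightarrow\bP_x(\Gamma F_\infty;K_\infty\ge e^{-m}). \tag{1.3.5}
\]
Apply this to $|F|$ with $\Gamma=1$. By point 2) of Lemma 1.1.3, the limit is bounded uniformly in $m$. So $F_\infty$ is integrable. Finally, since $V\le1$, the event $\{K_t<e^{-m}\}$ is contained in $\Lambda_1[m,t]$. Point 3) of Lemma 1.1.3, applied to $H$, lets us send $m$ to infinity in (1.3.5). This gives (1.3.3).

{\it iv)} \underline{We prove point 2).} The weight $K^z$ is localised and dominated. By (1.3.3) and Theorem 1.2.1,
\[
\bP_x(\Gamma K_\infty^z)=\lim_{t\to\infty}\frac{\E_x[\Gamma K_s^zZ_{t-s}(X_s+z)]}{\rho(t)}=\E_x[\Gamma K_s^z\varphi(X_s+z)].
\]
So $K^z_\infty\cdot\bP_x$ is the image of $K_\infty\cdot\bP_{x+z}$ under translation by $-z$. Dividing by $K_\infty^z>0$ gives the claim.

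{\it v)} \underline{We prove point 3).} Let $F\in\cC$ be localised in $B_r$. Paths tend to infinity under $\bP_0$. So by (1.3.2) there are $y_0\in G$ and $T>0$ such that
\[
p:=\bP_{y_0}\big(X\text{ never visits }B_{r+1},\text{ and does not visit }y_0+B_2\text{ after time }T\big)>0 .
\]
Put $O=y_0+B_1$. Let $A$ be the event that $X$ never visits $B_r$ and does not visit $O$ after time $T$. By point 2), $\bP_y(A)\ge p$ for all $y\in O$.

The times $u$ such that $X_u\in O$ and $\theta_u^{-1}A$ occurs form a set of diameter at most $T$. For each fixed $u$, we have $F_u=F_\infty$ $\bP_x$-a.e.\ on $\theta_u^{-1}A$. Hence, by (1.3.2),
\[
T\,\bP_x(F_\infty)\ge\int_0^\infty\bP_x\big(F_u1_O(X_u)\,1_A\circ\theta_u\big)\,du\ge p\,\E_x\int_0^\infty F_u1_O(X_u)\,du .
\]
So $F$ is dominated, with $H=F$. \fin

{\large\bf 1.4 Examples.}

{\bf 1.4.1} \underline{Brownian motion.} In dimension one, let $\varphi_{2V}$ be the function of Theorem 1.1.1 of [NRY]. It satisfies $\int V\varphi_{2V}=\frac12\int\varphi_{2V}''=1$. So $\varphi=\varphi_{2V}$, and $\bP_x=\bW_x$ by formula (1.1.16) of [NRY]. By their formula (1.1.49), the weights of their class $\cC$ are localised. We thus recover (0.1).

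Case b) gives more. For example, (0.1) holds for every positive decreasing weight with $W\big(\int_0^\infty F_u1_{\{|X_u|<1\}}du\big)<\infty$. It still holds after multiplying such a weight by any weight which converges $\bW$-a.e. For $F_t=1_{\{T>t\}}$ and $\Gamma=1$, this is close to known tail asymptotics for the bracket of a continuous martingale (see [AGY]).

In the plane, Theorems 2.1.1 and 2.1.2 of [NRY] show in the same way that $\bP_0$ is their measure $\bW^{(2)}$ and that $\rho(t)\sim2\pi/\log t$. Theorem 1.3.2 is then the general penalisation theorem for $\bW^{(2)}$.

{\bf 1.4.2} \underline{Local times, and conditioning to avoid zero.} Suppose that $d=1$, that $X$ is not a compound Poisson process, and that $0$ is regular for itself. We use the following standard facts ([Be], Chapters II, IV, V; [TY], Section 2).

There are continuous resolvent densities $r_q$. The hitting time $T_0$ of $0$ is a.s.\ finite, with $\E_ye^{-qT_0}=r_q(-y)/r_q(0)$. Let $\mathbf e_q$ be an independent exponential time of rate $q$. The local time $L$ at $0$ is normalised so that, under $\PP_0$, $L_{\mathbf e_q}$ is exponential with mean $r_q(0)$. The excursion measure gives mass $N(t)$ to the excursions longer than $t$, and $q\int_0^\infty e^{-qt}N(t)dt=1/r_q(0)$.

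{\bf Corollary 1.4.1.} {\it The limit $h(y)=\lim_{q\to0}(r_q(0)-r_q(-y))$ exists, and $N(t)\sim\rho(t)$. Let $\psi$ be a Borel function on $\R_+$ such that $|\psi|\le\overline\psi$, where $\overline\psi$ is bounded, decreasing and integrable. Then
\[
\frac{\E_x[\psi(L_t)\,|\,\cF_s]}{N(t)}\underset{t\to\infty}{\longrightarrow}h(X_s)\psi(L_s)+\int_{L_s}^\infty\psi(l)\,dl\qquad\text{in }L^1(\PP_x).
\]
In particular $\PP_x(T_0>t)/N(t)\to h(x)$. If $h(x)>0$, then $\PP_x(\,\cdot\,|\,T_0>t)$ converges, in total variation on each $\cF_s$, to $\frac{h(X_s)}{h(x)}1_{\{T_0>s\}}\cdot\PP_x$.}

The existence of $h$, and the same limit along an exponential clock, are in [TY] under the assumption $\int|q+\Psi|^{-1}<\infty$.

{\bf Proof of Corollary 1.4.1.} By Dini's theorem, $r_q(y)/r_q(0)\to1$ locally uniformly. So (1.2.8), evaluated at $0$, gives $m_qr_q(0)\to1$. It also follows that $\inf_{|y|\le1}\PP_y(L_T>1)\ge1/2$ for some $T$. Hence the expected time spent in $B_1$ while $L\in[j,j+1]$ is at most $2T$.

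The weights $\psi(L_t)$ and $1_{\{X\text{ has no zero in }]1,t]\}}$ are therefore dominated, and they are localised. Since $\int\rho=\infty$, (1.3.3) implies that $\bP_y(\psi(L_\infty))$ is the limit as $q\to0$ of
\[
r_q(0)\,\E_y[\psi(L_{\mathbf e_q})]=\big(r_q(0)-r_q(-y)\big)\psi(0)+\frac{r_q(-y)}{r_q(0)}\int_0^\infty\psi(l)e^{-l/r_q(0)}dl .
\]
Thus $h$ exists, and $\bP_y(\psi(L_\infty))=h(y)\psi(0)+\int\psi$.

Under $\PP_0$, the second weight has expectation $\E_0\int_0^1N(t-u)\,dL_u$. This lies between $N(t)\,\E_0L_1$ and $N(t-1)\,\E_0L_1$. By (1.3.3) and $\rho(t+1)\sim\rho(t)$, the ratio $N/\rho$ converges. Its limit is $1$ because $m_qr_q(0)\to1$.

The convergence in $L^1$ now follows from (1.3.3) and (1.3.2). For the last assertions, take $\psi=1_{\{0\}}$. \fin

{\bf 1.4.3} \underline{Two counterexamples.}

{\bf 1)} \emph{Domination cannot be deleted in case b).} For Brownian motion, $F_t=e^{-L_t}+(1+t)^{-1/2}$ is decreasing and $\bW(F_\infty)=1$. However $\sqrt{\pi t/2}\,W(F_t)\to1+\sqrt{\pi/2}$. Here the integral in Definition 1.3.1 diverges only logarithmically.

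{\bf 2)} \emph{The balance condition cannot be deleted in case b).} Let $X$ be the spectrally negative stable process with Laplace exponent $\lambda^\alpha$, $1<\alpha<2$. Let $x>0$, and let $\tau$ be the entrance time in $]-\infty,0]$. The scale function formulae ([Ky], Theorem 8.1 and Corollary 8.9) give
\[
h(y)=\frac{(y^+)^{\alpha-1}}{\Gamma(\alpha)},\qquad\frac1{r_q(0)}=\alpha q^{1-1/\alpha},\qquad\PP_x(\tau>\mathbf e_q)\sim q^{1-1/\alpha}h(x).
\]
By the Tauberian theorem, $\PP_x(\tau>t)/\rho(t)\to h(x)/\alpha$. But $\bP_y(T_0=\infty)=h(y)=0$ for $y<0$, so (1.3.2) gives $\bP_x(\tau=\infty)=\bP_x(T_0=\infty)=h(x)$. Thus (1.3.3) fails for the decreasing weight $1_{\{\tau>t\}}$, although it is dominated by $1_{\{T_0>t\}}$.

\bigskip
{\Large\bf Chapter 2. A necessary and sufficient condition for linear diffusions}

{\large\bf 2.1 Hypotheses and notation.}

As in Section 3.1 of [NRY], $X$ is now a recurrent regular diffusion on $\R_+$, instantaneously reflected at $0$. We take it in natural scale, and $L$ is its local time at $0$. As in [NRY], we assume that $X-L$ is a martingale. This is automatic in the null recurrent case ([Pr], Section 6).

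Let $\mathbf n$ be the excursion measure, $\zeta$ the lifetime, and $N(t)=\mathbf n(\zeta>t)$. Let $g_t$ be the last zero before $t$ (with $g_t=0$ if there is none), and $g=g_\infty$. We use the following known facts ([SVY]; [NRY], Sections 3.1 and 3.2; [KW] for the convexity of $N$).

$\bullet$ There is a $\sigma$-finite measure $\bW^*_x$ such that $g<\infty$ a.e.\ and $\bW_x^*(L_\infty\in dl)=x\,\delta_0(dl)+dl$. For $r\ge0$, $t>0$ and $\Phi\ge0$ measurable with respect to $\cF_t$,
\[
\bW_x^*\big(\Phi;\ X_u>r\text{ for all }u\ge t\big)=\E_x\big[\Phi\,(X_t-r)^+\big]. \tag{2.1.1}
\]
In particular, $\bW_x^*(\Phi;g\le n)=\E_x[\Phi X_t;g_t\le n]$ for $n\le t$.

$\bullet$ For every positive predictable process $(\Phi_u)$,
\[
\E_x[\Phi_{g_t};T_0\le t]=\E_x\int_0^t\Phi_u\,N(t-u)\,dL_u. \tag{2.1.2}
\]

$\bullet$ The function $N$ is convex. The measure $y\,\mathbf n(X_1\in dy,\zeta>1)$ is a probability with full support. The excursions which reach $y$ have mass $1/y$, so that
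\[
\PP_y(T_0>t)\le y\,N(t). \tag{2.1.3}
\]

Localised weights and the class $\cC$ are as in Definition 1.3.1, with $B_r=[0,r[$ and with $\bW_x^*$ in place of $\bP_x$. A weight $F$ is now called \emph{dominated} if $|F_t|\le H_t$ for a decreasing weight $H$ with $\E_x\int_0^\infty H_u\,dL_u<\infty$. This integrability condition is the one used in [Pr].

{\large\bf 2.2 The diffusions for which the general theorem holds.}

{\bf Theorem 2.2.1.} {\it Fix $x\ge0$. The following statements are equivalent.

{\bf 1)} For every $F\in\cC$ with $\bW_x^*(F_\infty)>0$, every $s$ and every bounded $\cF_s$-measurable $\Gamma$,
\[
\frac{\E_x[\Gamma F_t]}{\E_x[F_t]}\underset{t\to\infty}{\longrightarrow}\frac{\bW^*_x(\Gamma F_\infty)}{\bW_x^*(F_\infty)} .
\]

{\bf 2)} There is $C$ such that $\ \int_0^tN(u)\,du\le C\,tN(t)$ for all $t\ge1$.

{\bf 3)} For every dominated weight $F$ which converges $\bW^*_x$-a.e., localised or not, $F_\infty$ is integrable and
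\[
\frac{\E_x[\Gamma F_t]}{N(t)}\underset{t\to\infty}{\longrightarrow}\bW_x^*(\Gamma F_\infty),
\]
for every $s$, uniformly over the $\cF_s$-measurable $\Gamma$ with $|\Gamma|\le1$.}

{\bf Remark 2.2.2.} Condition 2) holds when $N$ is regularly varying with index in $]-1,0]$. It holds more generally when $t^\gamma N(t)$ is comparable to an increasing function for some $\gamma<1$. It fails for the index $-1$, although $N$ is then subexponential and the theorem of [SV] applies. It also fails for every positive recurrent diffusion.

{\bf Proof of Theorem 2.2.1.}

{\it i)} \underline{We show that 3) implies 1).} It suffices to see that each $F\in\cC$ is dominated. Suppose that $F$ is localised in $[0,r[$. The Stieltjes measure of its right-continuous version is then carried by $\{u:X_u\le r\}$. Integration by parts and (2.1.1) give
\[
\E_x\int_0^tF_u\,dL_u\le\E_x[F_t(X_t-r)^+]+r\sup F\le\bW_x^*(F_\infty)+r\sup F .
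\]

{\it ii)} \underline{We show that 1) implies 2).} Let $\psi>0$ be bounded, decreasing and integrable. The weights $F^0_t=1_{\{g_t\le1\}}$ and $F^1_t=\psi(L_t)$ belong to $\cC$, and $\bW_x^*(F^0_\infty)=\E_xX_1>0$. Let $\Gamma=1_{\{g_2>1\}}$. Then $\Gamma F_t^0=0$ for $t\ge2$, while $\bW^*_x(\Gamma F^1_\infty)>0$.

Apply 1) to $F^1$ and to $F^0+F^1$, and divide one limit by the other. We find that $\E_xF^1_t/\E_xF_t^0$ has a finite limit. By (2.1.2) and (2.1.3), $\E_xF^0_t\le CN(t-1)$. Therefore
\[
\E_0\psi(L_t)\le\E_x\psi(L_t)=O(N(t-1))\qquad\text{for every such }\psi. \tag{2.2.1}
\]
Put $U_0(t)=\E_0L_t$. Suppose that $N(t_j-1)U_0(t_j)\le4^{-j}$ along some sequence $t_j\to\infty$. Let
\[
l_j=2U_0(t_j),\qquad\psi=\sum_j2^{-j}l_j^{-1}1_{[0,l_j]} .
\]
This function is positive, bounded, decreasing and integrable. By Markov's inequality,
\[
\E_0\psi(L_{t_j})\ge2^{-j-1}/l_j\ge2^{j-2}N(t_j-1),
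\]
which contradicts (2.2.1). As $U_0$ is subadditive, it follows that $N(t)U_0(t)\ge c$ for $t\ge1$.

By (2.1.2), $\int_0^sN(s-u)\,dU_0(u)=1$. Integrating over $s\le2t$ gives $U_0(t)\int_0^tN\le2t$. These two inequalities imply 2).

In the rest of the proof we assume 2) and prove 3), with $H\le1$.

{\it iii)} \underline{Regularity of $N$.} Condition 2) gives $N(t/2)\le CN(t)$ for $t\ge1$. By convexity,
\[
0\le N(t)-N(t+w)\le C\,\frac wt\,N(t)\qquad(t\ge1,\ w\ge0). \tag{2.2.2}
\]
In particular $N(t+1)\sim N(t)$. Now $N(t+1)=\mathbf n\big(\PP_{X_1}(T_0>t);\zeta>1\big)$. Together with (2.1.3), this shows that $\PP_y(T_0>t)/N(t)\to y$ in $L^1$ of the measure $\mathbf n(X_1\in dy,\zeta>1)$. By monotonicity in $y$, the convergence holds for every $y$. For $n\le k$, dominated convergence then gives
\[
\frac{\PP_x(g_t\le n\,|\,\cF_k)}{N(t)}\underset{t\to\infty}{\longrightarrow}X_k1_{\{g_k\le n\}}\qquad\text{in }L^1(\PP_x). \tag{2.2.3}
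\]

{\it iv)} \underline{Late zeros are negligible.} Let $\mu(du)=x\,\delta_0(du)+\E_x[H_u\,dL_u]$, a finite measure of mass $|\mu|$. Put $H_{0-}=1$ and $\chi(t)=\E_x[H_{g_t-}]$. The function $\chi$ decreases. By (2.1.2) and (2.1.3), $\chi(t)\le\int_{[0,t]}N(t-u)\,\mu(du)$. Average this over $[t-\kappa t,t]$, where $0<\kappa<1/2$. For fixed $k$ and large $t$,
\[
\chi(t)\le|\mu|\,N(t-\kappa t-k)+\frac{\mu(]k,\infty[)}{\kappa t}\int_0^tN(u)\,du .
\]
Use 2) and (2.2.2), and let $t\to\infty$, $k\to\infty$ and $\kappa\to0$. We obtain $\limsup\chi/N\le|\mu|$. On the other hand, (2.1.2) and {\it iii)} give $\liminf\E_x[H_{g_t-};g_t\le n]/N(t)\ge\mu([0,n])$. Since $H_t\le H_{g_t-}$, subtraction yields
\[
\limsup_{t\to\infty}\frac{\E_x[H_t;g_t>n]}{N(t)}\le\mu(]n,\infty[). \tag{2.2.4}
\]

{\it v)} \underline{End of the proof.} Fix $n$ and $\kappa\in\,]0,1[$, and put $\lambda_t=1/(2N(\kappa t))$. On $\{X_t\le\lambda_t\}$, (2.1.3) shows that a zero occurs in $[t,t+\kappa t]$ with conditional probability at least $1/2$. By (2.2.3) and (2.2.2), for large $t$,
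\[
\PP_x(g_t\le n,\ X_t\le\lambda_t)\le2\big(\PP_x(g_t\le n)-\PP_x(g_{t+\kappa t}\le n)\big)\le C_n\,\kappa\,N(t).
\]
On $\{X_t>\lambda_t\}$ we have $1/N(t)\le C_\kappa X_t$. Hence, by (2.1.1),
\[
\frac{\E_x\big[|F_t-F_k|;g_t\le n\big]}{N(t)}\le2C_n\kappa+C_\kappa\,\bW^*_x\big(|F_t-F_k|;g\le n\big).
\]
The set $\{g\le n\}$ has finite measure. So the left side tends to $0$ as $t\to\infty$ and then $k\to\infty$. Combining this with (2.2.3), we get, uniformly in $\Gamma$,
\[
\frac{\E_x[\Gamma F_t;g_t\le n]}{N(t)}\longrightarrow\bW^*_x(\Gamma F_\infty;g\le n).
\]
Applied to $|F|$, this gives $\bW^*_x(|F_\infty|)\le\limsup\chi/N\le|\mu|$. Letting $n\to\infty$ and using (2.2.4), we obtain 3). \fin

\end{document}
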